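# Smooth ergodic closing lemmas near invariant Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çineli, Seyfaddini and Tanny proved that, on a rational symplectic manifold with bounded spectral norm, a $C^\infty$-generic Hamiltonian diffeomorphism preserving a heavy set $L$ has periodic orbits converging to some invariant measure on $L$. We remove rationality from their theorem. For Lagrangian $L$ we prove a stronger conclusion with none of their three hypotheses, assuming instead that the linearized twist is semidefinite along one compact invariant subset. If the twist is semidefinite along the support of a given ergodic measure, we approximate that measure by periodic orbits of $C^\infty$-small perturbations. We also show that this is impossible in general if the perturbations must preserve the dynamics on $L$.

## 1. Introduction

Maps and Hamiltonians are $C^\infty$. We use the convention $\iota_{X_H}\omega=-dH$ and write $\varphi_H^t$ for the flow. The invariant probability measure on a periodic orbit $O$ is denoted by $\mu_O$.

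For a nonempty closed set $L$ in a closed symplectic manifold $M$, put
$$\mathrm{Ham}_L=\{\psi\in \mathrm{Ham}(M):\psi(L)=L\},\qquad \mathrm{Ham}_{L,\psi}=\{\phi\in \mathrm{Ham}_L:\phi|_L=\psi|_L\}.$$
A map has **property $(*)$** if it has periodic orbits $O_j$ such that $\mu_{O_j}$ converges weakly to an invariant measure supported on $L$.

### 1.1. Previous results

Mañé's ergodic closing lemma [M1] approximates any ergodic measure by periodic orbits of $C^1$-small perturbations. Hyperbolic measures need no perturbation [Ka]. The $C^\infty$ closing lemma holds for Hamiltonian maps of surfaces [AI]. In higher dimensions it is known only in special cases; see the survey [I2].

KAM tori are accumulated by periodic orbits [CZ]. For globally convex systems, minimization produces periodic orbits and invariant measures [BK, Mat], and small potentials select among the minimizing measures [M2].

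For arbitrary dynamics on $L$ without convexity, the best result I know is the following.

**Theorem (Çineli–Seyfaddini–Tanny [CST, Theorem 1]).** *Suppose that $\omega(\pi_2M)$ is discrete, that a spectral pseudo-norm on $\mathrm{Ham}(M)$ is bounded, and that $L$ is heavy for the same spectral invariant. Then $C^\infty$-generic elements of $\mathrm{Ham}_L$ and of $\mathrm{Ham}_{L,\psi}$ have property $(*)$.*

That paper leaves three questions open. Can rationality be removed? Does the conclusion hold without heaviness? Can one approximate a prescribed ergodic measure of $\psi|_L$ (their Remark 1(iii))?

### 1.2. New results

Let $c$ be a spectral invariant. The axioms are recalled in §6; spectrality is required only for nondegenerate Hamiltonians.

**Theorem A.** *Let $M$ be any closed connected symplectic manifold and $L\subset M$ a nonempty closed set. Assume one of the following:*

*(a) $L$ is heavy and the spectral pseudo-norm is bounded;*

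*(b) $c$ is bounded above on the Hamiltonians that vanish on $S^1\times L$.*

*Then there is a constant $C$ with the following property. Let $\psi\in\mathrm{Ham}_L$, let $G\ge0$ satisfy $G^{-1}(0)=L$, and put $\psi_s=\varphi_G^s\psi$. For all $k\geq1$,*
$$\int_{\mathbb R}\ \min_{x\in \mathrm{Fix}(\psi_s^k)}\ \sum_{i=1}^kG(\psi_s^ix)\,ds\le C. \tag{1}$$
*In particular, $\psi_s$ has property $(*)$ for almost every $s\in\mathbb R$.*

Case (a) removes rationality. Case (b) also dispenses with boundedness. It holds, for example, for (Clifford torus)$\times N\subset\mathbb{CP}^n\times N$, where $N$ is any closed connected symplectic manifold.

The next two theorems are local and use no Floer theory. Let $M$ be any symplectic manifold, $L$ a closed Lagrangian submanifold, and $\psi$ a symplectomorphism with $\psi(L)=L$. Put $f=\psi|_L$ and $A_q=Df_q$.

Identify a neighborhood of $L$ with a neighborhood of the zero section of $T^*L$, with $\omega=d\lambda$ and $\lambda=\xi\cdot dq$. Along $L$,
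$$D\psi_q(v,\xi)=\big(A_qv+B_q\xi,\ (A_q^*)^{-1}\xi\big).$$
The **twist** is the quadratic form $b_q(\eta)=\langle\eta,B_qA_q^*\eta\rangle$ on $T^*_{f(q)}L$.

Let $K\subset L$ be nonempty, compact and invariant. Replacing the vertical by another continuous Lagrangian complement to $TL$ over $K$ changes $b$ to
$$b^R_q(\eta)=b_q(\eta)+R_q(A_q^*\eta)-R_{f(q)}(\eta),$$
where $R$ is a continuous field of quadratic forms on $T^*L|_K$. So the following notion does not depend on the chart.

**Definition.** The twist is *nonnegative on $K$* if for every $\varepsilon>0$ there is $R$ with $b^R_q(\eta)\ge-\varepsilon|\eta|^2$ for all $q\in K$ and all $\eta$. *Nonpositive* is defined symmetrically. *Semidefinite* means nonnegative or nonpositive.

Zero twist is allowed, and nothing is assumed away from $K$. For some $f$ the condition holds for every extension $\psi$ (§2).

**Theorem B.** *Suppose that the twist is nonnegative (respectively nonpositive) on some nonempty compact invariant set $K\subset L$. Let $G\ge0$ be compactly supported, vanish on $L$, and have nondegenerate normal Hessian along $L$. Then for almost every $s>0$ (respectively $s<0$) the map $\varphi_G^s\psi$ has periodic orbits $O_j$ with*
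$$\sum_{z\in O_j}\operatorname{dist}(z,L)^2\longrightarrow0. \tag{2}$$

The maps $\varphi^s_G\psi$ agree with $\psi$ on $L$. The sum in (2) is not divided by the period, so the entire orbits approach $L$. This is stronger than $(*)$, which allows excursions far from $L$.

**Theorem C ($C^\infty$ ergodic closing lemma).** *Let $\mu$ be an ergodic measure of $f$, and suppose that the twist is semidefinite on $K=\operatorname{supp}\mu$. Then there are Hamiltonian diffeomorphisms $\phi_j\to\mathrm{id}$ in $C^\infty$, supported in any prescribed neighborhood of $K$, and periodic orbits $O_j$ of $\phi_j\psi$, such that*
$$\mu_{O_j}\to\mu,\qquad \max_{z\in O_j}\operatorname{dist}(z,K)\to0. \tag{3}$$
*In particular, $O_j\to K$ in the Hausdorff metric.*

*More generally, (3) can be achieved for every invariant probability measure on $K$, whenever $K$ is the $\omega$-limit set of one of its points and the twist is semidefinite on $K$.*

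The perturbations in Theorem C need not fix $L$ pointwise. This is unavoidable, even for the Clifford torus in $\mathbb{CP}^2$.

**Theorem D.** *Let $L$ be a Lagrangian torus in a closed symplectic manifold of dimension at least $4$. There is $\psi\in\mathrm{Ham}_L$ with positive definite twist such that $\psi|_L$ has a continuum of ergodic measures, and all but finitely many of these measures $\mu$ have the following property. There are a $C^2$-neighborhood $\mathcal U$ of $\psi$ in $\mathrm{Ham}_{L,\psi}$ and a weak neighborhood $\mathcal W$ of $\mu$ such that no map in $\mathcal U$ has a periodic orbit $O$ with $\mu_O\in\mathcal W$.*

**Corollary E.** *Let $M$ be closed and connected, and let $\mathcal X$ be $\mathrm{Ham}_L$ or $\mathrm{Ham}_{L,\psi}$ with the $C^\infty$ topology.*

1. *Under (a) or (b), a generic element of $\mathcal X$ has property $(*)$.*
2. *If $L$ is any closed Lagrangian submanifold, a generic element of $\mathcal X$ either satisfies (2), or has twist that is semidefinite on no nonempty compact invariant subset of $L$.*

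Part 1 contains the main theorem of [CST] and settles the first question. The third question has a negative answer in $\mathrm{Ham}_{L,\psi}$. It has a positive answer for unrestricted perturbations when the twist is semidefinite.

The second question is answered here only under the twist condition. I do not know whether that condition can be dropped, or whether Theorem C holds with $\phi_j(L)=L$.

The proofs of Theorems B and C combine a discrete action in the style of Chaperon [Ch], a linking argument [Ra], and Struwe's monotonicity trick [St]. The main new point is that the twist along a single closed pseudo-orbit gives a linking disc whose radius is independent of the period. A nonlinear penalty then controls the empirical measure.

## 2. Examples of semidefinite twist

**Zero twist.** If $D\psi$ preserves a continuous Lagrangian complement to $TL$, then $b^R=0$ for some $R$. This happens whenever $\psi$ commutes with an antisymplectic involution fixing $L$ pointwise. So Theorem C applies to every ergodic measure on each of the following:

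- the zero section, for the cotangent lift of any diffeomorphism of a closed manifold;
- $\mathbb{RP}^n$, for any symplectomorphism of $\mathbb{CP}^n$ commuting with conjugation;
- the diagonal of $(N\times N,\omega\oplus-\omega)$, for $\phi\times\phi$, where $\phi$ is any symplectomorphism of a closed manifold $N$.

**Definite twist.** The twist of $\varphi_G^s\psi$ is $b+s\,\partial_\xi^2G$, which is positive definite for large $s$. So for every Lagrangian $L$ and every $\psi\in\mathrm{Ham}_L$, the hypothesis holds on a nonempty $C^1$-open subset of $\mathrm{Ham}_{L,\psi}$. The Lagrangian may be displaceable.

There are also sufficient conditions on $f$ alone.

**Proposition 1.** *Suppose that $f|_K$ is uniquely ergodic and that, in some continuous trivialization of $TL|_K$, $Df$ is a constant unipotent matrix $A$ with one Jordan block. Then the twist of every extension $\psi$ is semidefinite on $K$.*

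*Proof.* Suppose that the twist is not nonnegative. For some $\varepsilon>0$, the affine space $\{b^R\}$ misses the open convex set of continuous fields of forms that are $>-\varepsilon|\cdot|^2$. The Hahn–Banach and Riesz theorems give a nonzero measure $\mathbf m$ on $K$, with values in positive semidefinite matrices, such that
$$\int\operatorname{tr}(b\,d\mathbf m)<0,\qquad f_*\mathbf m=A^T\mathbf mA .$$
The second identity says that $\mathbf m$ annihilates every $b^R-b$.

The total mass $Q$ satisfies $Q=A^TQA$. So $A^T$ preserves the range of $Q$ and an inner product on it. Being unipotent, it is the identity there. Thus the range is the eigenline $\mathbb R\eta_0$ of $A^T$, and $\mathbf m=\eta_0\eta_0^T\,\nu$ for an invariant measure $\nu$.

Hence $\mathbf m$ is unique up to a positive factor. If the twist also failed to be nonpositive, the same argument would give $\int\operatorname{tr}(b\,d\mathbf m)>0$, a contradiction. ∎

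This covers the irrational skew shifts $(\theta_1+\alpha,\theta_2+\theta_1,\dots,\theta_n+\theta_{n-1})$ of $\mathbb T^n$. It also covers time-one maps of horocycle flows on compact quotients of $\mathrm{PSL}_2(\mathbb R)$.

## 3. A finite-dimensional variational principle

Replacing $\omega$ by $-\omega$ reverses the sign of the twist and the direction of $\varphi_G^s$. So in §§3–4 we assume that the twist is nonnegative on $K$. Fix $G$ as in Theorem B, fix $S>0$, and put $\psi_s=\varphi^s_G\psi$ for $s\in[0,S]$.

Embed $L$ in $\mathbb R^d$ and identify $T^*L$ with $TL$ by the induced metric. Let $P_q$ be the orthogonal projection onto $T_qL$. Define
$$E=\{(q,\eta):q\in L,\ \eta\in T_{f(q)}L\},$$
and for $Q\in L$ put
$$W(q,\eta,Q)=\eta\cdot(Q-f(q)),\qquad u(q,Q)=P_{f(q)}(Q-f(q)).$$
Then $\partial_\eta W=u$ and $\partial_QW=P_Q\eta$.

Fix $\rho>0$ so small that, for every $q$, the following hold on $\{Q\in L:|Q-f(q)|\le2\rho\}$:

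- $u(q,\cdot)$ is injective;
- $|u(q,Q)|\ge\frac12|Q-f(q)|$;
- $P_Q:T_{f(q)}L\to T_QL$ is invertible.

**Lemma 2.** *There are constants $\kappa,r_0,C_0>0$ and a smooth family $h_s:E\to\mathbb R$, $s\in[0,S]$, with the following properties.*

1. *$\partial_sh_s\ge\kappa|\eta|^2$, and $h_s=(1+s)|\eta|^2$ for large $|\eta|$.*
2. *$|h_s|\le C_0|\eta|^2$, $|\partial_\eta h_s|\le C_0|\eta|$, and $h_0(q,\eta)=\frac12b_q(\eta)+O(|\eta|^3)$.*
3. *If $|\eta|<r_0$, there is $z=(q,\xi)$ with $|\xi|\le C_0|\eta|$ whose image $\psi_s(z)=(Q,\Xi)$ satisfies*
$$|Q-f(q)|<\rho,\qquad \Xi=P_Q\eta,\qquad d_{(q,\eta)}(W-h_s)=-\xi\cdot dq .$$
*The last differential is taken with $Q$ held fixed.*

*Proof.* Write $\Psi(s,z)=\psi_s(z)=(Q,\Xi)$ for $z$ in a small disc bundle. The form
$$\Psi^*\lambda-\lambda-(G\circ\Psi)\,ds$$
is closed and vanishes on $[0,S]\times L$. So it equals $d\mathcal S$ for a function $\mathcal S$ vanishing on $[0,S]\times L$.

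Define $\eta\in T_{f(q)}L$ by $P_Q\eta=\Xi$. Then $\eta=(A_q^*)^{-1}\xi+O(|\xi|^2)$. Hence $(s,q,\eta)$ are coordinates near $[0,S]\times L$, say for $|\eta|<2r_0$. In these coordinates put $h=W(q,\eta,Q)-\mathcal S$. The terms $\Xi\cdot dQ$ cancel, leaving
$$dh=d_{(q,\eta)}W+\xi\cdot dq+G(Q,\Xi)\,ds .$$
After shrinking $r_0$, this gives item 3 and $\partial_sh=G(Q,\Xi)\ge\kappa|\eta|^2$ for some $\kappa\in(0,1]$.

It also gives $\partial_\eta h=u(q,Q)=O(|\eta|)$. For $s=0$ this equals $B_qA_q^*\eta+O(|\eta|^2)$. Since $h=0$ for $\eta=0$, item 2 follows for small $\eta$.

Finally, replace $h$ by $\chi h+(1-\chi)(1+s)|\eta|^2$, where $0\le\chi(|\eta|)\le1$ equals $1$ on $[0,r_0]$ and is supported in $[0,2r_0)$. ∎

Choose a smooth $w:L\times L\to[0,1]$ with $w(q,Q)=0$ for $|Q-f(q)|\le\rho$ and $w(q,Q)=1$ for $|Q-f(q)|\ge2\rho$.

Fix $0<s_0<s_1\le S$. For $k\ge1$, a smooth function $\Pi\ge0$ on $L^k$, and $s\in[s_0,s_1]$, define on $E^k$
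$$\mathcal A_s(\mathbf q,\boldsymbol\eta)=\sum_{i\in\mathbb Z/k}\Big[W(q_i,\eta_i,q_{i+1})-h_s(q_i,\eta_i)+w(q_i,q_{i+1})\Big]+(s_1-s)\Pi(\mathbf q).$$
We write $\|\cdot\|$ for the $\ell^2$ norm of a sequence, and put $Z=\{\boldsymbol\eta=0\}$. The superlevel sets of $\mathcal A_s$ are compact, and
$$\mathcal A_s|_Z\ge0,\qquad -\partial_s\mathcal A_s\ge\kappa\|\boldsymbol\eta\|^2+\Pi\ge0. \tag{4}$$

**Lemma 3.** *There is $\varepsilon_0>0$, independent of $k$, $s_0$, $s_1$ and $\Pi$, with the following property. Let $(\mathbf q,\boldsymbol\eta)$ be a critical point of $\mathcal A_s$ with $\mathcal A_s\le\varepsilon_0$ and $\|\boldsymbol\eta\|^2\le\varepsilon_0$. Then the points $z_i=(q_i,\xi_i)$ given by Lemma 2 satisfy*
$$z_i=\psi_s(z_{i-1})+(s_1-s)\,\partial_{q_i}\Pi, \tag{5}$$
*where the addition is in the fiber $T^*_{q_i}L$.*

*Proof.* Differentiating in $\eta_i$ gives $u(q_i,q_{i+1})=\partial_\eta h_s(q_i,\eta_i)$. Hence $|u(q_i,q_{i+1})|\le C_0|\eta_i|$, and
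$$\sum_i w(q_i,q_{i+1})\le\mathcal A_s+2C_0\|\boldsymbol\eta\|^2<1$$
for small $\varepsilon_0$. So $|q_{i+1}-f(q_i)|<2\rho$ for every $i$. The choice of $\rho$ improves this to $|q_{i+1}-f(q_i)|\le2C_0|\eta_i|<\rho$. Thus all the terms $w$ vanish near the critical point.

Write $\psi_s(z_i)=(Q_i,\Xi_i)$. Lemma 2 gives $u(q_i,Q_i)=\partial_\eta h_s(q_i,\eta_i)$, so $Q_i=q_{i+1}$ by injectivity. The differential of $\mathcal A_s$ in the $i$-th factor is therefore
$$\big(-\xi_i+\Xi_{i-1}+(s_1-s)\partial_{q_i}\Pi\big)\cdot dq_i .$$
Its vanishing is (5). ∎

## 4. Proofs of Theorems B and C

Fix smooth functions $g_1,\dots,g_m$ on $L$ and a smooth function $V_0\ge0$ on $L$ vanishing near $K$. All of them may be zero.

For a cyclic sequence $(x_i)_{i\in\mathbb Z/k}$ in $K$, define its **defect** $\delta\geq0$ by
$$\delta^2=\sum_i|x_{i+1}-f(x_i)|^2 .$$
We use the penalty
$$\Pi(\mathbf q)=\sum_iV_0(q_i)+\sum_{l=1}^m d_l(\mathbf q)^2,\qquad d_l(\mathbf q)=\frac1k\sum_i\big(g_l(q_i)-g_l(x_i)\big).$$
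Put $\beta=\kappa s_0$.

### 4.1. The linking disc

**Lemma 4.** *There are $\delta_0>0$ and $k_0$ such that, for every cyclic sequence in $K$ with $\delta\le\delta_0$ and $k\ge k_0$, there are a closed disc $D$ of dimension $\operatorname{codim}Z$ and a smooth map $\gamma_0:D\to E^k$ with the following properties. The map $\gamma_0$ meets $Z$ exactly once, transversally, and*
$$\max_D\mathcal A_{s_0}\circ\gamma_0\le\delta^2/\beta,\qquad \max_{\partial D}\mathcal A_{s_0}\circ\gamma_0<0 .$$

*Proof.* Let $D$ be the ball $\|y\|\le r$ in $\bigoplus_iT_{f(x_i)}L$. Write $A_i=A_{x_i}$ and put
$$e_i=P_{x_i}y_{i-1}-A_i^*y_i\in T_{x_i}L,\qquad a_i=-\Lambda e_i .$$
Define $\gamma_0(y)$ by
$$q_i=\exp_{x_i}(a_i),\qquad \eta_i=P_{f(q_i)}y_i .$$
We choose $\Lambda$ first, and then $r$, $k_0$ and $\delta_0$. No constant below depends on $k$ or on the sequence.

We have $\|a\|\le C\Lambda\|y\|$. For small $r$, each projection $P_{f(q_i)}$ is injective on $T_{f(x_i)}L$. So $\gamma_0$ meets $Z$ only at $y=0$, where its normal derivative is the identity. For small $r$ and $\delta_0$, the terms $w$ and $V_0$ vanish on the disc. By Cauchy–Schwarz, $\Pi\le C\|a\|^2/k$ there.

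Taylor's formula gives $\eta_i=y_i+O(|a_i||y_i|)$ and
$$q_{i+1}-f(q_i)=(x_{i+1}-f(x_i))+(a_{i+1}-A_ia_i)+O(|a_i|^2+|a_{i+1}|^2).$$
Also $|\eta_i|\le|y_i|$, and summation by parts gives
$$\sum_iy_i\cdot(a_{i+1}-A_ia_i)=\sum_ie_i\cdot a_i=-\Lambda\|e\|^2 .$$
Therefore
$$\sum_iW(q_i,\eta_i,q_{i+1})\le\delta\|y\|-\Lambda\|e\|^2+C_\Lambda\|y\|^3. \tag{6}$$

Choose $R$ with $b^R\ge-\beta|\cdot|^2$ over $K$. Since $h_{s_0}\ge h_0+\beta|\eta|^2$, Lemma 2 gives
$$\begin{aligned}\sum_ih_{s_0}(q_i,\eta_i)&\ge\sum_i\Big[\tfrac12b_{x_i}(y_i)+\beta|y_i|^2\Big]-C_\Lambda\|y\|^3\\&\ge\frac\beta2\|y\|^2+\frac12\sum_i\Big[R_{f(x_i)}(y_i)-R_{x_i}(A_i^*y_i)\Big]-C_\Lambda\|y\|^3 .\end{aligned} \tag{7}$$
After a shift of index, the last sum equals
$$\sum_i\Big[R_{f(x_{i-1})}(y_{i-1})-R_{x_i}(P_{x_i}y_{i-1})\Big]+\sum_i\Big[R_{x_i}(P_{x_i}y_{i-1})-R_{x_i}(A_i^*y_i)\Big].$$
By uniform continuity of $R$, the first of these sums has absolute value at most $\epsilon(\delta)\|y\|^2$, where $\epsilon(\delta)\to0$ as $\delta\to0$. The second has absolute value at most $2C_1\|e\|\|y\|$, where $C_1>0$ depends only on $R$ and $f$.

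Combining (6), (7) and the bound on $\Pi$, and enlarging $C_\Lambda$, we obtain
$$\mathcal A_{s_0}(\gamma_0(y))\le\delta\|y\|-\frac\beta2\|y\|^2+\Big(C_1\|e\|\|y\|-\Lambda\|e\|^2\Big)+\Big(\epsilon(\delta)+C_\Lambda r+\frac{C_\Lambda}k\Big)\|y\|^2 .$$
Take $\Lambda=2C_1^2/\beta$, so that the first parenthesis is at most $\frac\beta8\|y\|^2$. Choose $r,k_0,\delta_0$ so that the second parenthesis is at most $\beta/8$ and $\delta_0<\beta r/4$. Then
$$\mathcal A_{s_0}(\gamma_0(y))\le\delta\|y\|-\frac\beta4\|y\|^2 .$$
Both inequalities of the lemma follow. ∎

### 4.2. The minimax

**Proposition 5.** *In the situation of Lemma 4 there is a nonincreasing function $\ell:[s_0,s_1]\to[0,\delta^2/\beta]$ with the following property. At every $s\in(s_0,s_1)$ where $\ell$ is differentiable, $\mathcal A_s$ has a critical point with*
$$\mathcal A_s=\ell(s),\qquad \kappa\|\boldsymbol\eta\|^2+\Pi(\mathbf q)\le-\ell'(s).$$
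*Moreover,*
$$\int_{s_0}^{s_1}-\ell'(s)\,ds\le\delta^2/\beta. \tag{8}$$

*Proof.* Let $\Gamma$ be the set of continuous maps $D\to E^k$ homotopic to $\gamma_0$ relative to $\partial D$. Put
$$\ell(s)=\inf_{\gamma\in\Gamma}\max_D\mathcal A_s\circ\gamma .$$
Every $\gamma\in\Gamma$ has mod $2$ intersection number $1$ with $Z$, so it meets $Z$. By (4) and Lemma 4, $\ell$ is nonincreasing and $0\le\ell\le\delta^2/\beta$. This gives (8).

Fix $s$ where $\ell$ is differentiable, and put $p=-\ell'(s)$. By (4), it suffices to find a critical point at level $\ell(s)$ with $-\partial_s\mathcal A_s\le p$.

Suppose that there is none. Then for small $\varepsilon>0$ the compact set
$$Y=\{|\mathcal A_s-\ell(s)|\le\varepsilon,\ -\partial_s\mathcal A_s\le p+\varepsilon\}$$
contains no critical point. It also misses $\gamma_0(\partial D)$ for small $\varepsilon$, because there $\mathcal A_s\le\mathcal A_{s_0}<0\le\ell(s)$.

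Cutting off a multiple of the negative gradient gives a compactly supported vector field $X$ that vanishes on $\gamma_0(\partial D)$ and satisfies
$$d\mathcal A_s(X)\le0\ \text{ everywhere},\qquad d\mathcal A_s(X)\le-(p+\varepsilon)\ \text{ on }Y .$$
Let $\theta^t$ be its flow. On the compact set $\{|\mathcal A_s-\ell(s)|\le\varepsilon\}$ we have $\partial_s\mathcal A_s+d\mathcal A_s(X)\le-(p+\varepsilon)$. So, uniformly on this set, for small $t>0$,
$$\mathcal A_{s+t}\circ\theta^t\le\mathcal A_s-(p+\varepsilon)t+O(t^2).$$
On $\{\mathcal A_s<\ell(s)-\varepsilon\}$ we have $\mathcal A_{s+t}\circ\theta^t\le\mathcal A_s<\ell(s)-\varepsilon$.

Composition with $\theta^t$ preserves $\Gamma$. Applying it to a minimizing sequence for $\ell(s)$ yields
$$\ell(s+t)\le\ell(s)-(p+\varepsilon)t+O(t^2).$$
This contradicts $\ell'(s)=-p$. ∎

### 4.3. Proof of Theorem B

Take $V_0=0$ and $m=0$, so that $\Pi=0$. Choose a recurrent point $x\in K$ and $k_j\to\infty$ with $f^{k_j}x\to x$. The cyclic sequences $x,fx,\dots,f^{k_j-1}x$ have defects tending to $0$.

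Let $\ell_j$ be the functions given by Proposition 5. By (8) and Fatou's lemma,
$$\liminf_j\,(-\ell_j'(s))=0\quad\text{for almost every }s\in[s_0,s_1].$$
For such $s$, a subsequence of the corresponding critical points has $\|\boldsymbol\eta\|\to0$ and critical values tending to $0$. By Lemma 3 they give periodic orbits of $\psi_s$ with
$$\sum_i|\xi_i|^2\le C_0^2\|\boldsymbol\eta\|^2\to0 .$$
Since $S$ and $0<s_0<s_1\le S$ were arbitrary, the theorem follows. ∎

### 4.4. Proof of Theorem C

The support of an ergodic measure is the $\omega$-limit set of almost every one of its points. So it suffices to prove the last assertion of the theorem.

Take $S=1$. Fix $\varepsilon\in(0,1)$ and smooth functions $g_1,\dots,g_m$ on $L$. Choose $V_0\geq0$ vanishing near $K$, with $V_0\ge1$ outside the $\varepsilon$-neighborhood of $K$ in $L$.

**Step 1: pseudo-orbits.** We claim that there are cyclic sequences in $K$, with $k$ arbitrarily large and $\delta$ arbitrarily small, such that
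$$\Big|\frac1k\sum_ig_l(x_i)-\int g_l\,d\mu\Big|<\varepsilon\qquad(1\le l\le m). \tag{9}$$

Approximate $\mu$ by a finite convex combination $\sum_{j=1}^Jt_j\mu_j$ of ergodic measures on $K$. For each $j$, take an orbit segment of length $\lfloor t_jN\rfloor$ starting at a $\mu_j$-generic point.

Given $\delta'>0$, any two points of $K$ can be joined by an orbit segment in $K$, with error at most $\delta'$ at each end, and with length bounded in terms of $\delta'$ only. Indeed, some point of $K$ has every tail of its orbit dense in $K$, so this orbit has two consecutive finite segments that are each $\delta'$-dense.

Join the $J$ long segments cyclically in this way. The defect is at most $\sqrt{2J}\,\delta'$, and (9) holds for large $N$.

**Step 2: a critical point.** Fix a small $s_1>0$ and put $s_0=s_1/2$. Only now choose the sequence of Step 1, with $k\ge k_0$ and $\delta$ very small. By (8), there is $s\in(s_0,s_1)$ with $-\ell'(s)\le\delta^2/(\beta s_0)$.

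For small enough $\delta$, the critical point of Proposition 5 satisfies the hypotheses of Lemma 3, together with $\Pi(\mathbf q)\le\varepsilon^2$ and $C_0\|\boldsymbol\eta\|\le\varepsilon$. In particular $V_0(q_i)<1$ and $|d_l(\mathbf q)|\le\varepsilon$. Consequently
$$\operatorname{dist}(q_i,K)\le\varepsilon,\qquad|\xi_i|\le\varepsilon,\qquad\Big|\frac1k\sum_ig_l(q_i)-\int g_l\,d\mu\Big|\le2\varepsilon. \tag{10}$$

**Step 3: the perturbation.** Evaluate the numbers $d_l$ at this critical point, and define a function on $L$ by
$$V=V_0+\frac2k\sum_ld_lg_l .$$
Then $\partial_{q_i}\Pi=dV(q_i)$ for every $i$, with the same function $V$.

The flow of the Hamiltonian $-V(q)$ is $(q,\xi)\mapsto(q,\xi+t\,dV(q))$. So (5) says that $(z_i)$ is a periodic orbit of $\varphi_{-V}^{s_1-s}\varphi_G^s\psi$.

Let $\chi$ be a cutoff function, fixed in advance, equal to $1$ near $K$ and compactly supported in the intersection of the chart with the prescribed neighborhood. If $\varepsilon$ and then $s_1$ are small, all the flow trajectories used by the orbit stay in the interior of $\{\chi=1\}$. Thus $(z_i)$ is a periodic orbit of $\phi\psi$, where
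$$\phi=\varphi_{-\chi V}^{s_1-s}\circ\varphi_{\chi G}^s .$$

For fixed $V_0,g_1,\dots,g_m$, the function $V$ stays in a bounded subset of $C^\infty(L)$. Hence $\phi\to\mathrm{id}$ in $C^\infty$ as $s_1\to0$.

Finally, let $\varepsilon\to0$ and let the lists $g_1,\dots,g_m$ exhaust a sequence of smooth functions dense in $C^0(L)$. At each stage take $s_1$ sufficiently small. Then (10) gives (3). ∎

## 5. Proof of Theorem D

Use Weinstein coordinates $(\theta,y)\in\mathbb T\times\mathbb T^{n-1}$, with conjugate momenta $p=(I,J)$. Let $\alpha$ be irrational and let $a>0$ be a Morse function on $\mathbb T^{n-1}$. Let $\psi$ be the time-one map of a Hamiltonian that near $L$ equals
$$\alpha I+\tfrac12\mathcal E,\qquad \mathcal E=a(y)I^2+|J|^2 .$$
Its twist is the positive definite form $\mathcal E$.

On $L$ we have $\psi(\theta,y)=(\theta+\alpha,y)$. This map has no periodic points. Its ergodic measures are the Lebesgue measures $\mu_y$ on the circles $\mathbb T\times\{y\}$. We prove the assertion for $\mu_{y_0}$ whenever $da(y_0)\ne0$.

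Choose a vector field $Y$ on $\mathbb T^{n-1}$ with $DY(y_0)=\mathrm{Id}$ and $da(Y)(y_0)=-2a(y_0)$. Let $\Phi$ be a smooth function on $M\setminus L$ that near $L$ equals
$$\Phi=\frac{J\cdot Y(y)}{\mathcal E}.$$
Along the flow near $L$, $\mathcal E$ is constant, $\dot y=J$, and $\dot J=-\frac12I^2\nabla a$. Therefore
$$\Phi\circ\psi-\Phi=\Theta+O(|p|),\qquad \Theta=\frac{J\cdot DY(y)J-\frac12I^2\,da(Y)(y)}{\mathcal E}.$$
The function $\Theta$ is homogeneous of degree $0$ in $p$, is bounded, and equals $1$ when $y=y_0$.

Let $\psi'\in\mathrm{Ham}_{L,\psi}$ be $\varepsilon$-close to $\psi$ in $C^2$. The $y$-components of the two maps differ by $O(\varepsilon|p|)$. Both maps are symplectic and restrict to the same translation of $L$, so both $p$-components have the form $p+O(|p|^2)$. They therefore differ by $O(\varepsilon|p|^2)$.

Since $\Phi$ is independent of $\theta$, with $\partial_y\Phi=O(|p|^{-1})$ and $\partial_p\Phi=O(|p|^{-2})$, the mean value theorem gives
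$$\Phi\circ\psi'-\Phi=\Theta+O(\varepsilon+|p|)\quad\text{near }L .$$
Outside a fixed neighborhood of $L$, both $z$ and $\psi'(z)$ stay in a fixed compact subset of $M\setminus L$.

Hence there are $\varepsilon,C>0$ and an open neighborhood $N$ of $\operatorname{supp}\mu_{y_0}$ in $M$ such that, for all such $\psi'$,
$$\Phi\circ\psi'-\Phi\ge\tfrac12\ \text{ on }N\setminus L,\qquad \Phi\circ\psi'-\Phi\ge-C\ \text{ on }M\setminus L .$$

Every periodic orbit $O$ of $\psi'$ is disjoint from $L$. Averaging over $O$ gives $0\ge\frac12\mu_O(N)-C(1-\mu_O(N))$, that is,
$$\mu_O(N)\le \frac{2C}{2C+1}<1 .$$
The set $\mathcal W=\{\nu:\nu(N)>2C/(2C+1)\}$ is weakly open and contains $\mu_{y_0}$. ∎

## 6. Proof of Theorem A

Write $H\sharp F$ for concatenation: first $H$, then $F$, after reparametrizing time. Put $H^-(t,x)=-H(1-t,x)$. A **spectral invariant** is a function $c:C^\infty(S^1\times M)\to\mathbb R$ with these properties:

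- If $H$ is nondegenerate, then $c(H)$ is the action $\int_0^1H(t,x(t))\,dt-\int_v\omega$ of some capped one-periodic orbit $(x,v)$.
- $c(H)-c(F)\le\int_0^1\max_M(H_t-F_t)\,dt$.
- $c(H)$ depends only on the mean of $H$ and the class of its flow in $\widetilde{\mathrm{Ham}}(M)$.
- $c(H\sharp F)\le c(H)+c(F)$.

The Floer-theoretic invariants of nonzero idempotents have these properties without any rationality assumption [Oh1, Oh2, U1].

Put $\gamma(H)=c(H)+c(H^-)$. As in [CST], *boundedness* means that $\inf\{\gamma(H):\varphi_H^1=\phi\}$ is bounded over $\phi\in\mathrm{Ham}(M)$. The set $L$ is *heavy* if $\lim_k c(kH)/k\ge\min_LH$ for every autonomous $H$ [EP].

We follow the strategy of [CST], which differentiates spectral invariants as in [I1]. Rationality is removed by the next lemma.

**Lemma 6.** *Let $H_s$, $s\in[a,b]$, be a smooth family of Hamiltonians. Let $m(s)$ be the minimum of $\int_0^1\partial_sH_s(t,x(t))\,dt$ over the one-periodic orbits $x$ of $H_s$. Then*
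$$\int_a^bm(s)\,ds\le c(H_b)-c(H_a).$$

*Proof.* Limits of one-periodic orbits are one-periodic orbits. So $m$ is well defined, bounded and lower semicontinuous. The function $s\mapsto c(H_s)$ is Lipschitz.

Suppose first that $H_s$ is nondegenerate for almost every $s$. Near a nondegenerate parameter, the actions of the capped orbits form countably many smooth functions $\alpha_j(s)$. Since orbits are critical points of the action,
$$\alpha_j'(s)=\int_0^1\partial_sH_s(t,x_{j,s}(t))\,dt\ge m(s).$$
The sets $\{s:c(H_s)=\alpha_j(s)\}$ cover a neighborhood of that parameter, and each has only countably many isolated points. At a nonisolated point of such a set where $c(H_s)$ is differentiable, its derivative equals $\alpha_j'(s)$. So $\frac d{ds}c(H_s)\ge m(s)$ almost everywhere, and we integrate.

In general, compactness provides a finite-dimensional space of Hamiltonians $P$ such that
$$(P,s,x)\mapsto\big(x,\varphi^1_{H_s+P}(x)\big)$$
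is transverse to the diagonal for $P$ near $0$. By the theorems of Sard and Fubini, there are $P_n\to0$ such that $H_s+P_n$ is nondegenerate for almost every $s$.

The corresponding functions $m_n$ are uniformly bounded, and passing to limits of orbits gives $m\le\liminf m_n$. Fatou's lemma and the continuity of $c$ finish the proof. ∎

**Lemma 7.** *Under (a) or (b), there is $C$ such that every $\phi\in\mathrm{Ham}(M)$ has a generating Hamiltonian $F$ with*
$$c(F)-c(H\sharp F)\le C\quad\text{for all $H$ vanishing on }S^1\times L .$$

*Proof.* Under (b), any $F$ works, because $c(F)\le c(H^-)+c(H\sharp F)$.

Under (a), choose $F$ with $\gamma(F)\le C$, where $C$ exceeds the bound on the pseudo-norm. For each $\varepsilon>0$ there is an autonomous $H'\le H$ with $H'\ge-\varepsilon$ on $L$. Subadditivity and heaviness give $c(H)\ge c(H')\ge-\varepsilon$. Thus
$$0\le c(H)\le c(H\sharp F)+c(F^-)\le c(H\sharp F)-c(F)+C .\qquad∎$$

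*Proof of Theorem A.* Since $G\ge0$ vanishes on $L$, its flow fixes $L$ pointwise. Let $F$ generate $\psi^k$ as in Lemma 7, and set
$$H_s=(sG\circ\psi)\sharp(sG\circ\psi^2)\sharp\cdots\sharp(sG\circ\psi^k)\sharp F .$$
After the $i$-th piece, the trajectory of $x$ is at $\psi^{-i}\psi_s^ix$. So $H_s$ generates $\psi_s^k$. The function $G\circ\psi^i$ is conserved during the $i$-th piece, and therefore
$$\int_0^1\partial_sH_s(t,x(t))\,dt=\sum_{i=1}^kG(\psi_s^ix).$$

Let $m_k(s)\geq0$ be the integrand in (1). Each $G\circ\psi^i$ vanishes on $L$, so Lemmas 6 and 7 give
$$\int_{-T}^0m_k\le c(H_0)-c(H_{-T})\le C\quad\text{for all }T>0 .$$
Apply this to $\psi_{T'}\in\mathrm{Ham}_L$ in place of $\psi$, and let $T\to\infty$ and then $T'\to\infty$. This proves (1).

By Fatou's lemma, $\liminf_km_k(s)<\infty$ for almost every $s$. For such $s$ there are $k_j\to\infty$ and orbits $O_j$ of $k_j$-periodic points with $\int G\,d\mu_{O_j}=O(1/k_j)$. Every limit of these measures is invariant and supported on $G^{-1}(0)=L$. ∎

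**Examples of (b).** The following criterion adapts the stem argument of [EP] and the energy–capacity argument of [U2]. Let $\Phi:M\to\mathbb R^m$ have Poisson-commuting components, and let $L=\Phi^{-1}(X)$ with $X$ closed. Suppose that $\mathbb R^m\setminus X$ is covered by finitely many open sets $U_j$, and that each $\Phi^{-1}(U_j)$ is displaced by some $\varphi^1_{F_j}$. Then (b) holds.

To see this, let $a_j$ be a function of $\Phi$ supported in $\Phi^{-1}(U_j)$. The fixed points of $\varphi^1_{F_j}\varphi^{1-s}_{a_j}$ lie outside $\Phi^{-1}(U_j)$. So Lemma 6, applied to $((1-s)a_j)\sharp F_j$, gives $c(a_j\sharp F_j)\le c(F_j)$. Hence $c(a_j)\le\gamma(F_j)$.

Any $H$ vanishing on $L$ satisfies $H\le1+\sum_ja_j$ for suitable such $a_j$. Their flows commute, so $c(H)\le1+\sum_j\gamma(F_j)$.

On $\mathbb{CP}^n\times N$, take $\Phi_i=|z_i|^2/|z|^2$. The sets $\{\Phi_i>\Phi_j\}$ cover the complement of (Clifford torus)$\times N$, and each is displaced by a transposition of coordinates. The criterion also applies to the product of the equators in a product of spheres of arbitrary areas.

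## 7. Proof of Corollary E

For part 1 put $\Delta(O)=\int\operatorname{dist}(z,L)\,d\mu_O$. For part 2 put $\Delta(O)=\sum_{z\in O}\operatorname{dist}(z,L)^2$.

Let $\mathcal G_n\subset\mathcal X$ be the set of maps having a nondegenerate periodic orbit with $\Delta(O)<1/n$. It is open, so $\bigcup_n\partial\mathcal G_n$ is meagre. Let $\phi$ lie outside this union. In part 2, assume also that its twist is semidefinite on some nonempty compact invariant set.

If $\phi$ has a periodic point on $L$, the conclusion is immediate. Suppose that it has none.

Theorem A or B gives maps arbitrarily close to $\phi$, equal to $\phi$ on $L$, that have a periodic orbit with $\Delta(O)<1/n$. This orbit is disjoint from $L$. It can be made nondegenerate, without moving it, by an arbitrarily small Hamiltonian perturbation supported near one of its points.

So $\phi\in\overline{\mathcal G_n}$, and hence $\phi\in\mathcal G_n$, for every $n$. Thus $\phi$ has periodic orbits with $\Delta(O_n)\to0$. In part 2 this is (2). In part 1, a weakly convergent subsequence of $\mu_{O_n}$ gives $(*)$. ∎

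## References

- [AI] M. Asaoka, K. Irie, *A $C^\infty$ closing lemma for Hamiltonian diffeomorphisms of closed surfaces*, Geom. Funct. Anal. 26 (2016).
- [BK] D. Bernstein, A. Katok, *Birkhoff periodic orbits for small perturbations of completely integrable Hamiltonian systems with convex Hamiltonians*, Invent. Math. 88 (1987).
- [Ch] M. Chaperon, *Une idée du type « géodésiques brisées » pour les systèmes hamiltoniens*, C. R. Acad. Sci. Paris 298 (1984).
- [CST] E. Çineli, S. Seyfaddini, S. Tanny, *Ergodic closing lemmas and invariant Lagrangians*, arXiv:2502.11566.
- [CZ] C. Conley, E. Zehnder, *An index theory for periodic solutions of a Hamiltonian system*, Lecture Notes in Math. 1007 (1983).
- [EP] M. Entov, L. Polterovich, *Rigid subsets of symplectic manifolds*, Compos. Math. 145 (2009).
- [I1] K. Irie, *Equidistributed periodic orbits of $C^\infty$-generic three-dimensional Reeb flows*, J. Symplectic Geom. 19 (2021).
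- [I2] K. Irie, *Strong closing lemmas in Hamiltonian dynamics*, arXiv:2512.05523.
- [Ka] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).
- [M1] R. Mañé, *An ergodic closing lemma*, Ann. of Math. 116 (1982).
- [M2] R. Mañé, *Generic properties and problems of minimizing measures of Lagrangian systems*, Nonlinearity 9 (1996).
- [Mat] J. Mather, *Action minimizing invariant measures for positive definite Lagrangian systems*, Math. Z. 207 (1991).
- [Oh1] Y.-G. Oh, *Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds*, Progr. Math. 232 (2005).
- [Oh2] Y.-G. Oh, *Floer mini-max theory, the Cerf diagram, and the spectral invariants*, J. Korean Math. Soc. 46 (2009).
- [Ra] P. Rabinowitz, *Minimax methods in critical point theory with applications to differential equations*, CBMS 65, AMS (1986).
- [St] M. Struwe, *Existence of periodic solutions of Hamiltonian systems on almost every energy surface*, Bol. Soc. Brasil. Mat. 20 (1990).
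- [U1] M. Usher, *Spectral numbers in Floer theories*, Compos. Math. 144 (2008).
- [U2] M. Usher, *The sharp energy-capacity inequality*, Commun. Contemp. Math. 12 (2010).
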